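# Short Proofs for Fault Tolerance in Euclidean Committee Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A committee of $k$ candidates represents a set of voters in $\mathbb R^d$, and its score is the largest distance from a voter to the nearest member. Up to $f$ candidates may fail, after which the vacant seats are refilled. Sonar, Suri and Xue studied how to refill the seats, how to evaluate a committee against the worst failure, and how to design the best committee. They proved that (1) these three problems are polynomial on the line, (2) they are NP-hard from the plane onward, and (3) they have constant-factor approximations, with a bicriterion approximation scheme for the design problem. We give short proofs of all three statements. The first comes from a Hall-type condition and one recurrence, the second from one gadget, and the third from farthest-first traversal and one rounding step. The proofs also give faster algorithms, and they lower the approximation factor for the design problem from 5 to 3 when $f$ is unbounded.

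## 1 Introduction and Problem Statement

We revisit spatial elections in which some winners may become unavailable. The model is due to Sonar, Suri and Xue [SSX23].

An election consists of a set $V$ of $n$ voters and a set $C$ of $m$ candidates, located in $\mathbb R^d$ for a fixed $d$. Several of them may share a location. We write $N=n+m$. The min-max Chamberlin–Courant *score* of a committee $T\subseteq C$ is $\sigma(T)=\max_{v\in V}\operatorname{dist}(v,T)$, where $\operatorname{dist}(v,\emptyset)=\infty$.

Suppose that a set $J\subsetneq C$ fails, and call the other candidates *live*. Live members keep their seats, and up to $|T\cap J|$ live candidates may join them. The result is a *repair* of $T$, that is, a set $H$ with
$$T\setminus J\subseteq H\subseteq C\setminus J,\qquad |H|\le |T|.$$
For $f<m$, the *fault-tolerance score* of $T$ is
$$\sigma_f(T)=\max_{|J|\le f}\ \min_{H\text{ a repair of }T\text{ for }J}\sigma(H).$$
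The three problems are as follows.

> **Optimal Replacement Problem (ORP).**
> **Input:** An election, a committee $T$ of size $k$, and a failing set $J$.
> **Goal:** A repair of least score.

> **Fault-Tolerance Score (FTS).**
> **Input:** An election, a committee $T$ of size $k$, and an integer $f$.
> **Goal:** The value $\sigma_f(T)$.

> **Optimal Fault-Tolerant Committee (OFTC).**
> **Input:** An election and integers $k$ and $f$, with $1\le k\le m$.
> **Goal:** A committee $T$ with $|T|\le k$ and least $\sigma_f(T)$.

We denote the optimum of OFTC by $\sigma^*$. Any solution can be padded to size exactly $k$: if $T\subseteq T'$, a repair of $T$ together with the live members of $T'\setminus T$ is a repair of $T'$.

### 1.1 Our Results

We prove the main results of [SSX23], collected in the following statement.

**Main Theorem.**

1. *For $d=1$, ORP, FTS and OFTC are solvable in polynomial time.*
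2. *For every $d\ge2$, all three are NP-hard. If the number of faults is a constant, ORP and FTS are polynomial while OFTC remains NP-hard.*
3. *All three have polynomial-time 3-approximations in every metric space. In $\mathbb R^d$, for $0<\varepsilon\le1$, one can find in time $2^{O(\varepsilon^{-2d})}N^{O(1)}$ a committee of size $k$ whose fault-tolerance score on some set of at least $(1-\varepsilon)n$ voters is at most $(1+\varepsilon)\sigma^*$.*

The table compares the bounds, for $f\ge 1$.

| Problem | [SSX23] | This paper |
|---|---|---|
| ORP, $d=1$ | $O(N\log^2N)$ | same (Theorem 2) |
| FTS and OFTC, $d=1$ | $O(n^2m^3f\log(nm))$ | $O(n^2f\log N+N\log^2N)$ (Theorems 4, 5) |
| All three, $d\ge2$ | NP-hard | same (Theorem 6) |
| ORP, factor 3 | $O(k(nk+m))$ | $O(kN)$ (Theorem 8) |
| FTS, factor 3 | $O(nm\log f)$ | $O(nm)$ (Theorem 10) |
| OFTC | factor 5 in $O(nmk)$; factor 3 in $O(n^2m^{2f+2})$ | factor 3 in $O(kN)$ (Theorem 11) |
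| OFTC, bicriterion | $(1/\varepsilon)^{O(\varepsilon^{-2d})}N^{O(1)}$ | $2^{O(\varepsilon^{-2d})}N^{O(1)}$ (Theorem 13) |

The simplifications are in four places.

- **The line.** The original proof computes a demand for every range of candidates, runs a greedy algorithm with look-ahead, and justifies it by an exchange argument. We evaluate and build the committee in the same scan, and optimality is one chain of inequalities.
- **Hardness.** The original reduction has separate variable, clause and piece gadgets. We use one gadget, verified by a table of distances.
- **Constant factors.** One algorithm for OFTC replaces the original two, and it never looks at $f$.
- **The approximation scheme.** We round the candidates once and then solve exactly. This removes the approximate comparisons between committees and between scores.

### 1.2 Related Work

The closest work is [SSX23], and we know of no other proof of its results. We use none of its lemmas, but we keep several of its ideas:

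- the hitting set formulation, the test of tolerance by counting members in ranges, and the charging of faults to overlaps of intervals;
- the mixture of single and $(f+1)$-fold candidates in the reduction;
- the combination of a shifted grid with a fine grid.

Its two greedy algorithms for ORP and its estimate for FTS were already simple. We include them, essentially unchanged, with short proofs.

The other techniques are classical. Farthest-first traversal is due to Gonzalez [Gon85], and the factor-3 analysis of $k$-supplier to Hochbaum and Shmoys [HS86]. Well-separated clients with several nearby facilities appear in work on fault-tolerant $k$-center [CGR98, KPS00], where the backups are opened in advance. Shifting is due to Hochbaum and Maass [HM85], and wires in planar covering reductions go back at least to [FPT81]. Hommelsheim, Megow, Muluk and Peis [HMMP23] study a related model for maximization problems, in which surviving elements must also be kept.

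## 2 Fault-Tolerant Committees in One Dimension

We start with terminology that applies in every dimension. Call $T$ *tolerant* for a family $\mathcal F$ of subsets of $C$ if, for every $J$ with $|J|\le f$, some repair of $T$ meets every set in $\mathcal F$. This is possible only if every set in $\mathcal F$ has more than $f$ elements. Put
$$A_r(v)=\{c\in C:\operatorname{dist}(v,c)\le r\}.$$
Then $\sigma_f(T)\le r$ exactly when $T$ is tolerant for $\{A_r(v):v\in V\}$.

**Lemma 1.** *Let $T$ be tolerant for $\mathcal F$, and let $B\subseteq C$. Then $T\cap B$ is tolerant for $\{I\in\mathcal F:I\subseteq B\}$, with $B$ as the set of candidates.*

*Proof.* Let $J\subseteq B$ with $|J|\le f$, and let $H$ be a repair of $T$ that hits $\mathcal F$. Since $H\supseteq T\setminus B$ and $|H|\le|T|$, we have $|H\cap B|\le|T\cap B|$. So $H\cap B$ is the required repair. ∎

Now let $d=1$. Each of the three optima is a voter–candidate distance, so it lies in the list of differences $x-y$ with $x,y\in V\cup C$. The element of any given rank in this list can be found in $O(N\log N)$ time [FJ82]. By binary search, it suffices to test $O(\log N)$ radii $r$.

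Fix $r$ and number the candidates $1,\dots,m$ from left to right. Each $A_r(v)$ is an interval of integers, and we reject $r$ if one is empty. Delete duplicates and every interval that contains another; the hitting sets do not change. After $O(N\log N)$ time we have intervals $I_i=[a_i,b_i]$ with
$$a_1<\dots<a_\ell,\qquad b_1<\dots<b_\ell,\qquad \ell\le n.$$

### 2.1 Optimal Replacement Problem

Start with $H=T\setminus J$ and scan the intervals in order. Whenever $I_i$ misses $H$, *select* $I_i$ and add its largest live element to $H$. If it has no live element, reject $r$. This procedure has the following property.

> $(*)$ The selected intervals miss $T\setminus J$, and no live candidate lies in two of them.

Indeed, suppose that a live $x$ lies in selected intervals $I_i$ and $I_j$ with $i<j$. The element $y$ added for $I_i$ satisfies $a_j\le x\le y\le b_i<b_j$, so $I_j$ would not have been selected.

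By $(*)$, each selected interval needs its own replacement. Thus $r$ is feasible exactly when the procedure adds at most $|T\cap J|$ candidates. The scan takes $O(N\log N)$ time, which gives the following result.

**Theorem 2.** *ORP on the line is solvable in time $O(N\log^2N)$.*

### 2.2 Computing the Fault-Tolerance Score

From now on every interval has more than $f$ elements, since otherwise we reject $r$. A *chain* of *length* $q\ge1$ is a sequence $I_{i_1},\dots,I_{i_q}$ with $i_1<\dots<i_q$. Its *span* is $[a_{i_1},b_{i_q}]$. Its *overlaps* are the sets $I_{i_s}\cap I_{i_{s+1}}$, and its *cost* is the sum of their sizes.

**Lemma 3.** *$T$ is tolerant if and only if the span of every chain of length $q$ and cost at most $f$ contains at least $q$ members of $T$.*

*Proof.* Suppose that $T$ is tolerant. Take such a chain and fail its overlaps. A candidate in two of its intervals also lies in all intervals between them, so it has failed. Hitting the chain therefore takes $q$ live candidates. Lemma 1, applied to the span, shows that the span contains at least $q$ members of $T$.

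Conversely, suppose that the condition holds. Let $|J|\le f$ and run the procedure of Section 2.1. Split the selected intervals into maximal runs in which consecutive intervals intersect. The runs are chains with disjoint spans, and by $(*)$ these spans miss $T\setminus J$.

The overlaps of a run lie in $J$, again by $(*)$. They are pairwise disjoint, because each interval has a live element, which separates the overlap at its left end from the overlap at its right end. So each run has cost at most $f$, and its span contains at least as many members of $T\cap J$ as the run has intervals. Summing over the runs shows that the procedure adds at most $|T\cap J|$ candidates. ∎

To test the condition, let $P(x)=|T\cap[1,x]|$. For $0\le g\le f$, consider the chains that end with $I_i$ and have cost at most $g$. Let $D(i,g)$ be the maximum of $P(a-1)+q$ over these chains, where $q$ is the length and $[a,b_i]$ is the span. Such a chain is either $I_i$ alone or an extension of a chain ending with an earlier $I_j$. Hence
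$$D(i,g)=1+\max\Bigl(\{P(a_i-1)\}\cup\bigl\{D(j,\,g-|I_j\cap I_i|)\ :\ j<i,\ |I_j\cap I_i|\le g\bigr\}\Bigr).\tag{1}$$
Lemma 3 says that
$$T\text{ is tolerant}\iff D(i,f)\le P(b_i)\ \text{ for all }i.\tag{2}$$
The table has $\ell(f+1)$ entries, and each takes $O(\ell)$ time once $P$ is known. We obtain the following result.

**Theorem 4.** *FTS on the line is solvable in time $O(n^2(f+1)\log N+N\log^2N)$.*

### 2.3 Optimal Fault-Tolerant Committee

We need a smallest tolerant set, to compare its size with $k$. We build it while filling in the same table.

> Start with $T=\emptyset$. For $i=1,\dots,\ell$, compute the row $D(i,\cdot)$ by (1), and add $b_i$ to $T$ if $D(i,f)>P(b_i)$.

Row $i$ depends only on the members below $a_i$, and all members added from step $i$ onward are at least $b_i$. So each row is correct for the final $T$. Below, $P$ refers to this final set.

*The set $T$ is tolerant.* We prove (2) by induction on $i$. For $j<i$ we have $D(j,g)\le D(j,f)\le P(b_j)\le P(b_i-1)$. Also $P(a_i-1)\le P(b_i-1)$. So (1) gives $D(i,f)\le P(b_i-1)+1$. If step $i$ adds $b_i$, the right side equals $P(b_i)$. If it does not, (2) already held for $i$.

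*The set $T$ is smallest.* Let $T^*$ be tolerant, and put $P^*(x)=|T^*\cap[1,x]|$. We show $P(x)\le P^*(x)$ by induction on $x$. The case $x=0$ and the step for $x\notin T$ are immediate. If $x=b_i\in T$, take a chain attaining $D(i,f)$, with length $q$ and span $[a,x]$. Then
$$P(x)\le D(i,f)=P(a-1)+q\le P^*(a-1)+q\le P^*(x).$$
The first inequality holds because $b_i$ was added, the second by induction, and the third by Lemma 3. Taking $x=m$ gives $|T|\le|T^*|$.

**Theorem 5.** *OFTC on the line is solvable in time $O(n^2(f+1)\log N+N\log^2N)$.*

## 3 Fault-Tolerant Committees in Multidimensional Space

We first prove hardness in the plane, which implies hardness for every $d\ge2$. We then turn to approximation. Theorems 8, 10 and 11 use only the triangle inequality.

### 3.1 Hardness Results

**Theorem 6.** *For ORP, FTS and OFTC in the plane, it is NP-hard to decide whether the value is at most $7/2$. For OFTC this holds for every fixed $f\ge0$.*

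We use two standard results.

- Satisfiability is NP-complete for formulas with at most three literals per clause and a planar variable–clause incidence graph [Lic82].
- A planar graph of maximum degree at most four can be drawn in polynomial time on a grid of polynomial size, with its edges as internally disjoint grid paths [Val81, TT89].

We may assume that each variable occurs exactly three times, with one of its literals occurring once and the other twice. This normalization is well known [DJPSY94]. To obtain it, repeatedly delete variables that occur with only one sign, together with their clauses. Then replace the occurrences of each variable, in their cyclic order in the plane, by new variables $x_1,\dots,x_s$. Add the clauses $\bar x_i\vee x_{i+1}$, with indices modulo $s$, drawn as a small cycle.

Draw the incidence graph of such a formula $\phi$ on a grid of spacing 6. Let $G$ be the graph whose vertices are all grid points on the drawing and whose edges are its grid segments of length 6. Each occurrence of a literal becomes a path in $G$ from a variable to a clause, which we call a *wire*. Let $k$ be the number of vertices of $G$.

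**Voters.** Put a voter at every vertex and at the midpoint of every edge. A point *covers* a vertex or an edge if it is within distance $7/2$ of the corresponding voter.

**The gadget.** Let $p$ be a vertex, and let $e$ be the unit vector along one of its edges. Let $e'$ be either unit vector perpendicular to $e$. The table gives the distances from three points to the possible voters at $p$ and on its edges.

| point | to $p$ | to $p+3e$ | to $p+3e'$ | to $p-3e$ | edges at $p$ covered |
|---|---|---|---|---|---|
| $p$ | 0 | 3 | 3 | 3 | all |
| $p-e$ | 1 | 4 | $\sqrt{10}$ | 2 | all but the one along $e$ |
| $p+2e$ | 2 | 1 | $\sqrt{13}$ | 5 | only the one along $e$ |

The last column follows from $\sqrt{10}<7/2<\sqrt{13}$. All three points cover $p$. Every other voter is at distance at least 6 from $p$, so none of the three points covers it.

We give each vertex $p$ some of these points as its *options*.

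- If $p$ is a variable, let $e$ point along the wire of the literal that occurs once. The options are $p+2e$, which makes this literal true, and $p-e$, which makes it false. In both cases the covered edges at $p$ are exactly those on wires of true literals.
- Otherwise, the options are the points $p-e$, one for each edge at $p$. Each option *omits* one edge at $p$ and covers the others.

**Lemma 7.** *Some choice of one option per vertex covers all voters if and only if $\phi$ is satisfiable. Moreover, any cover by at most $k$ options has this form.*

*Proof.* The last claim holds because each of the $k$ vertices is covered only by its own options.

Given a satisfying assignment, choose the corresponding options at the variables. Let each clause omit its edge on the wire of one true literal. On that wire, let each interior vertex omit the edge toward the variable. On every other wire, let each interior vertex omit the edge toward the clause. Then every edge is covered.

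Conversely, take a covering choice and read an assignment from the variables. Each clause omits an edge. Walk from this edge along its wire. The next vertex must cover the edge, so if it is interior, it omits the following edge. Continuing in this way, we find that the variable covers the last edge. The literal of this wire is therefore true. ∎

*Proof of Theorem 6.* Set $f=k$. Place $f+1$ candidates at every option, and one *central* candidate at every vertex. Let $T_0$ be the set of the $k$ central candidates. The three instances are ORP with $T=J=T_0$, FTS with $T=T_0$, and OFTC with committee size $k$.

Suppose that $\phi$ is satisfiable, and fix a covering choice of options. After at most $f$ faults, replace each failed central candidate by a live candidate at the chosen option of its vertex. A central candidate covers everything that the options of its vertex cover, so all voters remain covered. Thus $\sigma_f(T_0)\le7/2$, and all three values are at most $7/2$.

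Conversely, suppose that one of the three values is at most $7/2$. Failing $T_0$ then yields a cover by at most $k$ options, so $\phi$ is satisfiable.

For OFTC with a fixed $f$, leave out the central candidates and keep $f+1$ candidates at every option. Every cover is now tolerant, because each failed member has a live copy. Hence $\sigma^*\le7/2$ exactly when $\phi$ is satisfiable. ∎

When the number of faults is at most a constant $f$, there are $m^{O(f)}$ failing sets and replacement sets. Enumerating them solves ORP and FTS in polynomial time.

### 3.2 Optimal Replacement Problem

Let $q=|T\cap J|$ and start with $H=T\setminus J$. Repeat $q$ times: pick a voter farthest from $H$, and add a live candidate nearest to that voter.

**Theorem 8.** *This algorithm is a 3-approximation for ORP and runs in time $O(kN)$.*

*Proof.* Let $\rho$ be the optimum. Each added candidate is within $\rho$ of the voter picked for it. Suppose that some voter ends up farther than $3\rho$ from $H$. Then each picked voter was also farther than $3\rho$ from $H$ when picked. These $q+1$ voters are pairwise more than $2\rho$ apart, and all are farther than $\rho$ from $T\setminus J$. So an optimal repair needs $q+1$ new members, a contradiction.

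For the running time, maintain the distance from every voter to $H$. ∎

### 3.3 Computing the Fault-Tolerance Score

Let $\tau$ be the largest distance from a voter to its $(f+1)$-st nearest candidate. The $f$ candidates nearest to a voter may fail, or nothing may fail. So every committee satisfies
$$\sigma_f(T)\ge\max\{\tau,\sigma(T)\}.\tag{3}$$
The following upper bound serves both FTS and OFTC.

**Lemma 9.** *Let $\rho\ge\tau$ and $W\subseteq V$. Suppose that every voter is within $2\rho$ of $W$, and that the voters $w\in W$ have distinct members $c(w)\in T$ with $\operatorname{dist}(w,c(w))\le\rho$. Then $\sigma_f(T)\le3\rho$.*

*Proof.* If $c(w)$ fails, replace it by a live candidate nearest to $w$, which is within $\tau\le\rho$ of $w$. Then each $w\in W$ is within $\rho$ of the repair, so each voter is within $3\rho$ of it. ∎

Given $T$, let $\rho=\max\{\tau,\sigma(T)\}$. Assign every voter to a nearest member of $T$, and form $W$ by taking one voter from each nonempty group. Lemma 9 and (3) give
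$$\sigma_f(T)\le3\rho\le3\sigma_f(T).$$
Linear-time selection computes $\rho$ in $O(m)$ time per voter, and we output $3\rho$.

**Theorem 10.** *FTS has a 3-approximation that runs in time $O(nm)$.*

### 3.4 Optimal Fault-Tolerant Committee

#### 3.4.1 A 3-Approximation for Every $f$

For each voter $v$, let $c(v)$ be a nearest candidate, with ties broken by a fixed order.

> Start with $W=\emptyset$. Take a voter $w$ farthest from $W$. If $|W|=k$ or $c(w)\in c(W)$, stop and return $T=c(W)$. Otherwise add $w$ to $W$ and repeat.

The 5-approximation of [SSX23] picks the voter farthest from the chosen *candidates*. Here we measure from the chosen *voters*, because their positions are not affected by faults.

**Theorem 11.** *This algorithm runs in time $O(kN)$, and $\sigma_f(T)\le3\sigma^*$ for every $f$.*

*Proof.* There are at most $k+1$ rounds, each taking $O(N)$ time. By (3), we have $\tau\le\sigma^*$ and $\operatorname{dist}(v,c(v))\le\sigma^*$ for all $v$. By Lemma 9 with $\rho=\sigma^*$, it suffices to show that the last voter $w$ examined is within $2\sigma^*$ of $W$.

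Suppose not. The farthest distance never increases, so the voters of $W\cup\{w\}$ are pairwise more than $2\sigma^*$ apart. No candidate is within $\sigma^*$ of two of them. It follows that $c(w)\notin c(W)$. It also follows that an optimal committee has at least $|W|+1$ members, so $|W|<k$. The algorithm would therefore not have stopped. ∎

#### 3.4.2 A Bicriterion EPTAS

We first solve the problem exactly when the candidates occupy few locations. We then reduce to this case.

**Lemma 12.** *Let a set $B$ of candidates be partitioned into $M$ nonempty classes, called sites. Let $\mathcal F$ be a family of at most $n$ sets, each a union of sites. In time $16^MN^{O(1)}$ we can find a smallest tolerant subset of $B$, or report that none exists.*

*Proof.* We may assume that every set in $\mathcal F$ has more than $f$ elements, since otherwise no tolerant set exists. Then a committee with one member at each site is tolerant, because it can be repaired so that every site with a live candidate stays represented. So the optimum is at most $M$. Candidates at one site are interchangeable, so it suffices to test the at most $\binom{2M}{M}\le4^M$ ways of distributing at most $M$ seats among the sites.

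To test a committee, we need only consider failing sets that are unions of sites. Indeed, given $J$, let $J_0\subseteq J$ be the union of the sites that fail completely. A repair for $J_0$ becomes a repair for $J$, hitting the same sets, when we exchange each of its elements in $J$ for a live candidate at the same site.

There are at most $2^M$ such failing sets. For each, we try the at most $2^M$ sets of sites from which to draw one replacement each. ∎

**Theorem 13.** *For $0<\varepsilon\le1$, we can find in time $2^{O(\varepsilon^{-2d})}N^{O(1)}$ a committee of size $k$ and a set $V'$ of at least $(1-\varepsilon)n$ voters on which its fault-tolerance score is at most $(1+\varepsilon)\sigma^*$.*

*Proof.* Theorems 11 and 10 together detect and solve the case $\sigma^*=0$. Otherwise, we run the following procedure for every positive voter–candidate distance $r$. We keep the output for the least accepted $r$ and pad it to size $k$.

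*Round.* Move each candidate to a nearest point of the lattice $(\varepsilon r/d)\mathbb Z^d$. This moves it by at most $\varepsilon r/2$. The candidates at one lattice point form a site. Let $A'(v)$ be the set of candidates that now lie in the ball of radius $(1+\varepsilon/2)r$ around $v$. In terms of the original positions,
$$A_r(v)\subseteq A'(v)\subseteq A_{(1+\varepsilon)r}(v).\tag{4}$$

*Shift.* Let $h=\lceil d/\varepsilon\rceil$. For each $s\in\{0,\dots,h-1\}$, the hyperplanes $x_i=4r(s+hz)$, with $1\le i\le d$ and $z\in\mathbb Z$, divide space into half-open cubes of side $4rh$. A voter's ball has diameter at most $3r$. In each coordinate it therefore meets at most one hyperplane $x_i=4rz$, so it is cut for at most $d$ values of $s$. Choose an $s$ that cuts at most $dn/h\le\varepsilon n$ balls. Let $V'$ consist of the voters whose balls are not cut.

*Solve.* For each cube containing a voter of $V'$, let $B$ be the set of rounded candidates in it. The voters $v\in V'$ in this cube have $A'(v)\subseteq B$. The cube contains at most $(4hd/\varepsilon+1)^d=O(\varepsilon^{-2d})$ sites. Use Lemma 12 to find a smallest $T_B\subseteq B$ that is tolerant for these sets $A'(v)$. Accept $r$ if all the sets $T_B$ exist and their union $T$ has at most $k$ members.

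If $r$ is accepted, we can repair $T$ cube by cube. By (4), its fault-tolerance score on $V'$ is at most $(1+\varepsilon)r$.

It remains to show that $r=\sigma^*$ is accepted. By (4), an optimal committee $T^*$ is then tolerant for all the sets $A'(v)$. By Lemma 1, each $T_B$ exists and has at most $|T^*\cap B|$ members. The sets $B$ are disjoint, so $|T|\le|T^*|\le k$.

There are at most $nm$ radii and at most $n$ cubes per radius, which gives the stated running time. ∎

This completes the proof of the Main Theorem.
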